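# Recovery of the classical spin Hamiltonian from images of a single spin component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the full exchange tensors of a classical Heisenberg-type magnet can be recovered from images of the out-of-plane spin component alone, at any one temperature and without the specific heat. Under an explicit and generic spanning condition, the images fix the Hamiltonian up to rotations and reflections of the spins about the imaging axis, which they cannot detect. For $N$ spins with site-dependent couplings, accuracy $\epsilon$ takes $\epsilon^{-2}\log N$ images, up to powers of $\log(1/\epsilon)$. This is optimal up to those powers, even among methods that see all three components. The scheme extends to unknown interaction graphs and to noisy images. For a translation-invariant magnet one image suffices. On the square lattice, all 18 nearest-neighbor exchange constants remain recoverable, up to the same ambiguity, when each pixel averages a block of spins of any size.

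---

The exchange between two magnetic moments in a real material is rarely a single number. Spin-orbit coupling turns it into a tensor with nine entries, and disorder makes these vary from bond to bond. The off-diagonal entries decide whether a magnet forms spirals and skyrmions or realizes Kitaev's model [1]. One would like to read them directly from equilibrium data.

Singh and Han [2] proposed to do so by fitting the energy variance, written through four-point correlations, to the specific heat over a range of temperatures. They demonstrated the fit numerically, with up to seven parameters for a chiral magnet in zero field, and suggested taking the correlations from microscope images. Two obstacles remain. For vector spins the fit needs all three components, whereas the images they describe record only the one normal to the film. Images of limited resolution, as they note, yield only a coarse-grained Hamiltonian. We remove both obstacles, with proofs. The idea is that a spin pointing exactly along the imaging axis has no hidden component, so a shell of such spins screens off every hidden variable outside it.

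Consider $N$ unit vectors $\mathbf S_i=(u_i,z_i)$, where $u_i\in\mathbb R^2$ is the in-plane part. They sit on a graph in which the set $\mathcal N_i$ of sites bonded to $i$ has at most $\Delta$ members. Absorbing the temperature into the couplings, we write $\Phi=-H/T$ as

$$
\Phi=\sum_{\langle ij\rangle}\mathbf S_i^TK_{ij}\mathbf S_j+\sum_i\left(b_i\cdot u_i+h_iz_i+a_iz_i^2\right),\qquad
K_{ij}=K_{ji}^T=\begin{pmatrix}M_{ij}&d_{ij}\\ d_{ji}^T&c_{ij}\end{pmatrix}.\tag{1}
$$

Here $M_{ij}$ is a $2\times2$ matrix, $d_{ij}$ and $b_i$ are in-plane vectors, and all entries are at most $\gamma$ in magnitude. An *image* is the list $(z_i)$ from one equilibrium configuration.

For any orthogonal $2\times2$ matrices $O_i$, the gauge transformation

$$
b_i\to O_ib_i,\qquad d_{ij}\to O_id_{ij},\qquad M_{ij}\to O_iM_{ij}O_j^T\tag{2}
$$

leaves the distribution of images unchanged, since it amounts to $u_i\to O_iu_i$. We therefore say that an estimate has *accuracy* $\epsilon$ if, after one transformation (2), every parameter is within $\epsilon$ of its true value.

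Let $P_{ij}$ be the set of neighbors of $j$ at graph distance two from $i$. Our assumption is that for some $\kappa>0$, every site $i$ and every $j\in\mathcal N_i$,

$$
\sum_{l\in P_{ij}}d_{jl}d_{jl}^T\succeq\kappa^2\mathbb 1,\qquad
\sum_{k\in\mathcal N_i}M_{ik}M_{ik}^T\succeq\kappa^2\mathbb 1.\tag{3}
$$

For almost every choice of couplings such a $\kappa$ exists, provided each $P_{ij}$ has at least two members. This is so on the periodic square, triangular, honeycomb, kagome and cubic lattices. The bounds $\Delta,\gamma,\kappa$ are taken as known. The letter $C$ and the symbol $O(\cdot)$ denote constants that depend only on these bounds, and later on the noise level or pixel size. They may change from line to line.

**Theorem 1.** *Assume (3), and let $0<\epsilon,\delta<1/3$.*

*(a) Any Hamiltonian (1) on the same graph with the same distribution of images is a gauge transform of the true one.*

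*(b) Given the graph, accuracy $\epsilon$ is reached with probability at least $1-\delta$ from*

$$
n=C\epsilon^{-2}\log^C(1/\epsilon)\,\log(N/\delta)\tag{4}
$$

*independent images, in time $Nn\log^{O(1)}(1/\epsilon)$ up to a constant factor.*

*(c) For $\epsilon\le\gamma/3$, any method that reaches accuracy $\epsilon$ with probability $1/2$ throughout this class needs $n\ge\log(N/4)/(36\epsilon^2)$, even if it sees all three components.*

*(d) If $|c_{ij}|+|d_{ij}|\ge\kappa$ for all $j\in\mathcal N_i$, the graph need not be given. The bound (4) still holds, and $N$ in the running time becomes $N^{O(\Delta)}$.*

*(e) Suppose each image carries independent additive centered Gaussian noise, with known covariance and bounded variance per site. Then $n=\epsilon^{-4-o(1)}\log(N/\delta)$ images suffice in (b), as $\epsilon\to0$.*

Nothing is assumed about the phase or the decay of correlations. We first derive exact local identities, then invert them, and finally estimate their ingredients from data.

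Under the uniform measure on the sphere, $z_i$ is uniform on $[-1,1]$ and $u_i=r_ie_i$, where $r_i^2=\rho_i=1-z_i^2$ and $e_i$ is uniform on the circle. A *window* $\Lambda$ is a set of $w\le C$ sites, and $\Phi_\Lambda$ collects the terms of (1) that touch it. Given the spins outside, $z_\Lambda$ has density $\langle e^{\Phi_\Lambda}\rangle/Z$ relative to the uniform probability measure on $[-1,1]^w$. The bracket averages over the directions $e_i$ in the window. We call any mixture of these densities over the outside spins a *window density*. The equilibrium marginal of $z_\Lambda$ is one.

**Lemma 1.** *A window density $q$ is at least $e^{-C}$ on the cube, and extends to an entire function with*

$$
|q(z)|\le e^{Ct^2}\quad\text{whenever }\max_i|z_i|\le t,\ t\ge1.\tag{5}
$$

*Suppose $A\subset\Lambda$ has all its neighbors in $\Lambda$, and $z_k=s_k=\pm1$ for all $k\in\Lambda\setminus A$. Then*

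$$
q=\Omega(s)\,\langle e^{\Phi_A}\rangle,\tag{6}
$$

*where the spins outside $A$ are set to $s_k\hat z$ in $\Phi_A$, and $\Omega(s)>0$ does not depend on $z_A$.*

*Proof.* The average $\langle e^{\Phi_\Lambda}\rangle$ is entire in $(r,z)$. It is even in each $r_i$, by $e_i\to-e_i$, so it is entire in $z$ after substituting $r_i^2=1-z_i^2$. If $\max|z_i|\le t$ then $|r_i|\le\sqrt2\,t$, so $|\Phi_\Lambda|\le Ct^2$. Also $e^{-C}\le Z\le e^C$. This gives both bounds.

If $z_k=\pm1$ then $u_k=0$. Hence $\Phi_A$ involves no hidden variable outside $A$, while $\Phi_\Lambda-\Phi_A$ involves no spin in $A$. This gives (6). All three statements survive mixing. ∎

The unknown factor $\Omega$ drops out of logarithmic derivatives. Take a bond $ij$ and the window $\mathcal N_i\cup\mathcal N_j$. At a corner $s$ of the cube define

$$
U_i(s)=\partial_i\log q(s),\qquad V_{ij}(s)=s_is_j\,\partial_i\partial_j\log q(s),
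$$

where $\partial_i=\partial/\partial z_i$. Let $v_i=b_i+\sum_{k\in\mathcal N_i}d_{ik}z_k$ be the in-plane field that the observed components exert on site $i$.

For $A=\{i,j\}$, the part of $\Phi_A$ containing hidden variables is $\Phi'=u_i\cdot v_i+u_j\cdot v_j+u_i^TM_{ij}u_j$. Expanding with $\langle u_iu_i^T\rangle=\rho_i\mathbb 1/2$ gives

$$
\log\langle e^{\Phi'}\rangle=\frac{\rho_i|v_i|^2}{4}+\frac{\rho_j|v_j|^2}{4}
+\rho_i\rho_j\left(\frac{\|M_{ij}\|_F^2}{8}+\frac{v_i^TM_{ij}v_j}{4}\right)+\cdots .
$$

Every omitted term is divisible by $\rho_i^2$ or $\rho_j^2$, and so contributes to neither derivative at a corner. There $\rho_i=0$ and $\partial_i\rho_i=-2s_i$, while $\partial_jv_i=d_{ij}$. We obtain the exact identities

$$
U_i=h_i+\sum_{k\in\mathcal N_i}c_{ik}s_k+s_i\left(2a_i-\tfrac12|v_i|^2\right),\tag{7}
$$

$$
V_{ij}=c_{ij}s_is_j-s_j\,d_{ij}\cdot v_i-s_i\,d_{ji}\cdot v_j+\tfrac12\|M_{ij}\|_F^2+v_i^TM_{ij}v_j.\tag{8}
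$$

They hold for every window density. Equation (7) holds in any window containing $i$ and $\mathcal N_i$, by (6) with $A=\{i\}$.

We now invert these identities, supposing that $U$ and $V$ are known to within a small error $\eta$. A function of signs has a unique expansion in products of distinct signs. Its coefficients are averages over $s$, so they too are known to within $\eta$. For distinct $k,l\in\mathcal N_i$, the coefficients of (7) are:

| Product | Coefficient in $U_i$ |
|---|---|
| $1$ | $h_i$ |
| $s_k$ | $c_{ik}$ |
| $s_i$ | $2a_i-\frac12\left(\lVert b_i\rVert^2+\sum_k\lVert d_{ik}\rVert^2\right)$ |
| $s_is_k$ | $-b_i\cdot d_{ik}$ |
| $s_is_ks_l$ | $-d_{ik}\cdot d_{il}$ |

These determine the first three terms of (8) up to an additive constant. Hence $v_i^TM_{ij}v_j$ is known up to a constant. For $l\in P_{ij}$ the sign $s_l$ does not occur in $v_i$, so the coefficient of $s_ks_l$ in this function is

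$$
Y_i[k;(j,l)]=d_{ik}^TM_{ij}d_{jl},\qquad k,j\in\mathcal N_i,\quad l\in P_{ij}.\tag{9}
$$

Let $D_i$ be the matrix with rows $d_{ik}^T$, and $W_i$ the matrix with columns $M_{ij}d_{jl}$. Then $Y_i=D_iW_i$, and (3) gives $W_iW_i^T\succeq\kappa^4\mathbb 1$. Since $P_{ki}\subset\mathcal N_i\setminus\{k\}$, it also gives

$$
\sum_{l\in\mathcal N_i\setminus\{k\}}d_{il}d_{il}^T\succeq\kappa^2\mathbb 1\qquad(k\in\mathcal N_i).\tag{10}
$$

The table supplies the Gram matrix $D_iD_i^T$ except for its diagonal, and (9) supplies the diagonal as follows. By (10), $d_{ik}$ is a combination of the other $d_{il}$ with a coefficient vector of length at most $2\gamma/\kappa$. Among vectors $\lambda$ of at most that length, choose the one for which row $k$ of the measured $Y_i$ is best approximated by the corresponding combination of the other rows. The residual is $O(\eta)$. The bound on $W_i$ then gives $d_{ik}=\sum_{l\ne k}\lambda_ld_{il}+O(\eta)$, and therefore

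$$
|d_{ik}|^2=\sum_{l\ne k}\lambda_l\,d_{ik}\cdot d_{il}+O(\eta).\tag{11}
$$

Let $\hat D\hat D^T$, with $\hat D$ having two columns, be the positive semidefinite matrix of rank at most two closest to the estimated Gram matrix. Then $\hat D\hat D^T=D_iD_i^T+O(\eta)$. The left inverse $D_i^+=(D_i^TD_i)^{-1}D_i^T$ is bounded by (10).

Put $R=D_i^+\hat D$. Then $RR^T=\mathbb 1+O(\eta)$, so $R$ is within $O(\eta)$ of an orthogonal matrix $O_i^T$. Multiplying the Gram relation by $\mathbb 1-D_iD_i^+$ on the left and $(D_i^+)^T$ on the right gives $(\hat D-D_iR)R^T=O(\eta)$. Thus

$$
\hat D=D_iO_i^T+O(\eta).\tag{12}
$$

The remaining steps are linear. The products $b_i\cdot d_{ik}$ give $b_i$, and the coefficient of $s_i$ then gives $a_i$. For fixed $j$, equation (9) gives $M_{ij}$, because both $\{d_{ik}\}$ and $\{d_{jl}\}_{l\in P_{ij}}$ span the plane with the bounds (10) and (3). All parameters are thus found to within $O(\eta)$, in the single gauge $(O_i)$ of (12).

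This also proves (a). Another Hamiltonian with the same images has the same $U$ and $V$, hence the same matrices $Y_i$, which have rank two. Its own $W_i$ must then have rank two, so the same $\lambda$ gives the same Gram matrix. The linear steps with $\eta=0$ determine the rest.

It remains to measure derivatives of a density at a corner, an event of probability zero. The growth bound (5) makes this almost as cheap as measuring a mean. With pixels in view, we allow a weighted reference measure.

**Lemma 2.** *Let $\nu$ on $[-1,1]^w$ have density proportional to $\prod_i(1-x_i)^{m-1}$, for a fixed integer $m\ge1$. Fix a corner $s$ and a derivative $\partial^\alpha$ of order at most two. For every $k\ge16$ there is a polynomial $\psi$ of total degree at most $k$ such that, for every entire $q$ obeying (5),*

$$
\|\psi\|_\infty\le k^C,\qquad\left|\int\psi q\,d\nu-\partial^\alpha q(s)\right|\le\left(C/\sqrt k\right)^k.\tag{13}
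$$

*Proof.* Let $f$ be a polynomial of degree at most $k$. Markov's inequality, $\|\partial_if\|_\infty\le k^2\|f\|_\infty$, shows that $|f|\ge\|f\|_\infty/2$ on a subcube of side $1/(2wk^2)$. This subcube has $\nu$-measure at least $k^{-C}$. Hence $\|f\|_\infty$ and $|\partial^\alpha f(s)|$ are both at most $k^C\|f\|_{L^2(\nu)}$.

Take an orthonormal basis $L_p$ of these polynomials, made of products of Jacobi polynomials, and set $\psi=\sum_p\partial^\alpha L_p(s)\,L_p$. Then $\int\psi f\,d\nu=\partial^\alpha f(s)$ for every such $f$. The two inequalities just proved bound first $\|\psi\|_{L^2(\nu)}$ and then $\|\psi\|_\infty$ by a power of $k$.

Now let $f$ be the Taylor polynomial of $q$ at the origin, of total degree $k$. On the polydisc of radius two, Cauchy's estimate along complex lines bounds the homogeneous part of $q$ of degree $p$ by $e^{Ct^2}(2/t)^p$. Choosing $t=\sqrt k$ gives $|q-f|\le e^{Ck}(2/\sqrt k)^k$ there. Cauchy's estimate bounds $\partial^\alpha(q-f)(s)$ by twice this amount. Since $\psi$ is exact on $f$, (13) follows. ∎

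To prove (b), take $m=1$ and the least $k$ for which the bias in (13) is at most $\eta$, so that $k=O(\log(1/\eta))$. Split the images into groups of $Ck^C\eta^{-2}$, and average each required $\psi$ over a group.

For later use, we allow the independent observations in a group to have different window densities. Their mean $\bar q$ is again a window density. By Chebyshev's inequality, with probability at least $3/4$ the group gives $\bar q$, $\partial_i\bar q$, $\partial_j\bar q$ and $\partial_i\partial_j\bar q$ at all corners to within $2\eta$. Since $\bar q\ge e^{-C}$, it gives $U$ and $V$ to within $O(\eta)$.

These last quantities are the same for every group, so we may take medians across groups. By Hoeffding's inequality, $C\log(N/\delta)$ groups make the medians accurate on all bonds at once with probability $1-\delta$. Setting $\eta=\epsilon/C$ proves (4). Each $\psi$ has at most $(k+1)^w$ terms and the inversion uses matrices of bounded size, which gives the running time. The only data used are correlation functions of $z$, of order $O(\log(1/\epsilon))$, on at most $2\Delta$ sites.

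For (c), start from a Hamiltonian obeying (3) with all $c_{ij}=0$, and raise one $c_{ij}$ to $3\epsilon$. This preserves (3) and gives one hypothesis per bond, hence at least $N$ hypotheses. An estimate of accuracy $\epsilon$ identifies the bond. Any two hypotheses differ in $\Phi$ by a function whose range has length at most $12\epsilon$. By Hoeffding's lemma their relative entropy is at most $18\epsilon^2$. Fano's inequality then requires $18n\epsilon^2+\log2\ge\frac12\log N$.

For (d) we adapt the neighborhood test of Bresler, Mossel and Sly [3]. Let $g=\min\{\kappa/2,\ \kappa^2/(2\sqrt\Delta)\}$. For each $k\in\mathcal N_i$, either $|c_{ik}|\ge\kappa/2$ or $|d_{ik}|\ge\kappa/2$. In the second case (10) gives an $l\ne k$ with $|d_{ik}\cdot d_{il}|\ge g$. So (7) has a coefficient of magnitude at least $g$ involving $s_k$.

Estimate $\partial_i\log q$ at the corners of every window $\{i\}\cup A\cup B$, where $A$ and $B$ exclude $i$ and have at most $\Delta$ sites each, with error below $g/2$. The union bound over these windows changes only the constant in (4). Accept $A$ if, for every $B$, all estimated coefficients involving a site of $B\setminus A$ are smaller than $g/2$ in magnitude. By (7), $A=\mathcal N_i$ is accepted. Any $A$ that misses a neighbor is rejected at $B=\mathcal N_i$. The smallest accepted set is therefore $\mathcal N_i$.

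For (e), let $y=z+\xi$ be the noisy window and $\xi'$ an independent copy of the noise. Replace $\psi$ by the real polynomial $\tilde\psi(y)=\mathbb E_{\xi'}\psi(y+\mathrm i\xi')$. All moments of $\xi+\mathrm i\xi'$ of positive degree vanish, so $\mathbb E_\xi\tilde\psi(z+\xi)=\psi(z)$ and the bias is unchanged.

By Laplace's integral, the Legendre polynomial of degree $p$ is at most $(3t)^p$ in modulus on the disc of radius $t\ge1$. Thus $|\psi|\le k^C(3t)^k$ on the polydisc of radius $t$, and

$$
\mathbb E\,\tilde\psi(y)^2\le k^C9^k\,\mathbb E\,(1+|\xi|+|\xi'|)^{2k}\le(Ck)^k.
$$

Minimality of $k$ in (13) implies $k=o(\log(1/\eta))$ and $k^k\le\eta^{-2-o(1)}$. Groups of size $\eta^{-4-o(1)}$ therefore suffice. This completes the proof of Theorem 1. A known invertible blur is covered as well, provided the noise has bounded variance after deblurring.

Two familiar models satisfy (3). The square-lattice chiral magnet of Ref. [2] has

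$$
M_{ij}=\frac JT\mathbb 1,\qquad d_{i,i\pm\hat x}=\pm\frac DT\hat x,\qquad d_{i,i\pm\hat y}=\pm\frac DT\hat y.
$$

We may take $\kappa=\min(|D|,2|J|)/T$ in any magnetic field, and the same holds with a smaller $\kappa$ after small arbitrary changes to every tensor. In the classical Kitaev model imaged along $[111]$, the three bond axes have in-plane parts $p$ at $120^\circ$ to one another. Here $d_{ij}=Kp/\sqrt3$ and $M_{ij}=Kpp^T$, with $K$ the coupling in units of $T$. Any two of the $p$ span the plane, and $\sum_jM_{ij}M_{ij}^T=\frac23K^2\mathbb 1$.

Some condition like (3) is needed for the rate (4). Two spins coupled only by $M=\epsilon\mathbb 1$ have an image density proportional to $I_0(\epsilon r_1r_2)=1+O(\epsilon^2)$. Telling them from free spins takes of order $\epsilon^{-4}$ images.

An experiment often provides one large image instead of many independent ones. Pieces cut from it are correlated, but the argument above tolerates this.

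**Theorem 2.** *Let the Hamiltonian be translation invariant and of finite range on $\mathbb Z^2$, and obey (3). A single $L\times L$ image, taken in any Gibbs state, gives accuracy $\epsilon$ with probability at least $1-\delta$ once*

$$
L^2\ge C\epsilon^{-2}\log^C(1/\epsilon)\log(1/\delta).\tag{14}
$$

*Here $C$ may also depend on the range. The gauge transformation is the same on every site.*

*Proof.* For each of the finitely many bond types, choose at least $L^2/C$ disjoint translates of its window with no bond joining two of them. Condition on all spins outside these windows. The windows are then independent, and each has a window density for the same local couplings. The proof of (b) was written for exactly this situation. Using the same $\hat D$ at every site makes all the $O_i$ equal. ∎

For the chiral magnet in a perpendicular field, the remaining global transformation interchanges Bloch and Néel twisting and reverses the sign of $D$. No analysis of $z$ alone can resolve it.

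We turn to limited resolution. Take the general translation-invariant nearest-neighbor Hamiltonian on the square lattice, with its 18 exchange constants, a field and the anisotropy $a$. Let each pixel report only the mean of $z_i$ over an $\ell\times\ell$ block, with $\ell\ge2$.

Write $M_x,c_x$ for the bond $(i,i+\hat x)$ and $M_y,c_y$ for $(i,i+\hat y)$. Write $d_E,d_W,d_N,d_S$ for the vectors $d_{ij}$ toward the four neighbors. In place of (3), assume that each of the six pairs

$$
(d_E\text{ or }d_W,\ d_N\text{ or }d_S),\qquad(M_x^Td_N,\ M_yd_W),\qquad(M_xd_S,\ M_y^Td_E)\tag{15}
$$

has determinant at least $\kappa$ in magnitude. This condition is again generic, and it holds for the chiral magnet whenever $JD\ne0$.

**Theorem 3.** *Under (15), the conclusion of Theorem 2 holds for the pixelated image, for every $\ell$, with $C$ depending also on $\ell$. The recovered parameters are those of the microscopic Hamiltonian.*

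*Proof.* Take a window made of two adjacent pixels and their six neighbors, and let $m=\ell^2$. Assign a sign $\sigma_X$ to each pixel $X$, and form the observable quantity

$$
x_X=1-\sum_{i\in X}(1-\sigma_Xz_i).
$$

When $x_X\ge-1$, the nonnegative numbers $1-\sigma_Xz_i$ range over a full simplex with sum $1-x_X$. On the cube $[-1,1]^8$, the vector $x$ therefore has density

$$
\tilde q(x)=\mathbb E_\omega\,q(z),\qquad z_i=\sigma_X(1-\omega_i+\omega_ix_X),
$$

relative to $\nu=\prod_X2^{-m}(1-x_X)^{m-1}dx_X/(m-1)!$. Here $\omega$ is uniform on the unit simplex, independently in each pixel.

The function $\tilde q$ inherits the bounds of Lemma 1. So Lemma 2 applies, with $\psi$ set to zero off the cube. At the corner $x=(1,\dots,1)$ all spins have $s_i=\sigma_X$. Since $\mathbb E\omega_i=1/m$, we have there

$$
\tilde q=q(s),\qquad m\sigma_X\,\partial_X\log\tilde q=\sum_{i\in X}U_i,\qquad m^2\partial_X\partial_{X'}\log\tilde q=\sum_{\langle ij\rangle}V_{ij}.\tag{16}
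$$

Here $X,X'$ are the central pixels, and the last sum runs over the $\ell$ bonds joining them. Nonadjacent pairs do not contribute, because (6) factorizes for them. As in Theorem 2, we obtain the two sums and the ratios of values of $q$ to within $O(\eta)$. It remains to invert them.

Let $X$ have sign $\sigma$ and its neighbors have signs $\sigma_E,\sigma_W,\sigma_N,\sigma_S$. By (6) with $A=X$,

$$
\tfrac12\log\frac{q(\sigma=+1)}{q(\sigma=-1)}=mh+\ell c_x(\sigma_E+\sigma_W)+\ell c_y(\sigma_N+\sigma_S).
$$

This gives $h$, $c_x$ and $c_y$. Equations (7) and (16) then give $\sum_{i\in X}|v_i|^2-4ma$. In this function the coefficients of $\sigma_E$, $\sigma_E\sigma_N$ and $\sigma_E\sigma$ are, respectively,

$$
2\ell\,b\cdot d_E,\qquad 2\,d_E\cdot d_N,\qquad 2\ell\,d_E\cdot d_W+2(\ell-1)\,d_E\cdot(d_N+d_S).
$$

With their counterparts on the other sides, they give every $b\cdot d$ and every product of two different $d$'s. By (8) and (16), $\sum_{\langle ij\rangle}v_i^TM_{ij}v_j$ is now known up to a constant.

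Let $X'$, with sign $\sigma'$, lie east of $X$, and let $\tau,\tau'$ be the signs of the pixels above them. On the top joining bond,

$$
\begin{aligned}
v_i&=b+d_E\sigma'+d_N\tau+(d_W+d_S)\sigma,\\
v_j&=b+d_W\sigma+d_N\tau'+(d_E+d_S)\sigma'.
\end{aligned}\tag{17}
$$

The bottom bond has the same form with $N$ and $S$ interchanged and the signs of the pixels below. On the other bonds $d_N+d_S$ multiplies the site's own sign.

Only the top bond contains $\tau$. So the coefficients of $\tau\tau'$, $\tau\sigma$ and $\tau\sigma'$ are the scalar products of $M_x^Td_N$ with $d_N$, $d_W$ and $d_E+d_S$. For a vertical pair of pixels, the westernmost bond likewise gives the products of these three vectors with $M_yd_W$. By (15), a well-conditioned $2\times2$ system then determines the numbers $\lambda,\mu$ in

$$
d_E+d_S=\lambda d_N+\mu d_W.
$$

Taking scalar products with $d_E$ and with $d_S$ expresses $|d_E|^2$ and $|d_S|^2$ through known quantities.

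In the same way, the bottom horizontal bond and the easternmost vertical bond give the products of $d_S$, $d_E$ and $d_W+d_N$ with $M_xd_S$ and $M_y^Td_E$. These yield $|d_W|^2$ and $|d_N|^2$. The Gram matrix is now complete, and (12) gives the four vectors. Then $b$ and $a$ follow as before.

Finally, the known coefficients for a horizontal pair are linear in $M_x$. Suppose they all vanish for a matrix $M$. By (17), its bottom counterpart and (15), both $M$ and $M^T$ annihilate $d_N$ and $d_S$. Thus $M=t\,pp^T$, with $p$ a unit normal to $d_N$. The coefficient of $\sigma\sigma'$ reduces to

$$
\ell\left(d_E^TMd_W+d_W^TMd_E\right)=2\ell t\,(p\cdot d_E)(p\cdot d_W),
$$

so (15) forces $t=0$. The linear map is therefore injective. Its left inverse is bounded uniformly, because the admissible $d$'s form a compact set. Least squares gives $M_x$ to within $O(\eta)$, and $M_y$ follows by interchanging the axes. ∎

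The best earlier guarantees for this inverse problem assume that every variable in the Hamiltonian is observed. For Ising spins these include interaction screening and multiplicative weights [4,5], and recovery from correlations of order $O(\gamma+\log(1/\epsilon))$ for total coupling strength $\gamma$ per site [6]. For continuous variables, score matching [7] needs only low-order correlations [8] and now has finite-sample bounds [9]. Those methods are preferable when all components are available.

With hidden variables, basic inference and testing problems are hard in general [10]. Efficient learning is known under restrictions such as correlation decay and the absence of short loops [11], or ferromagnetic couplings [12]. Theorem 1 has a hidden angle on every site, and allows short loops, couplings of either sign and any temperature. Neural networks have been trained to estimate a few magnetic parameters from images, including partial ones [13–15], but without guarantees. Learning from blocked configurations has been used to find renormalized couplings [8], whereas Theorem 3 returns the bare ones.

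Several of our tools are borrowed. Conditioning on the spins between separated windows is Besag's coding method [16], and Comets proved consistency from one fully observed configuration regardless of phase transitions [17]. Controlling hidden spins through special observed configurations is familiar from the study of renormalized measures [18]. Polynomial estimators of analytic densities [19] and unbiased removal of Gaussian noise [20] are classical. To our knowledge, the identities (7) and (8), their inversion and the resulting theorems are new.

These results concern what the images determine and how the required data scale. We have made no numerical tests. The constants are large: they grow exponentially with $1/T$ and with the pixel area, and the power of the logarithm is high. We also use correlations beyond fourth order, and we do not treat dipolar forces or noise combined with block averaging. When (3) fails, equation (7) still gives every $h_i$ and $c_{ij}$ at the rate (4), which settles isotropic exchange. A complete classification of the ambiguities in such degenerate cases remains open.
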